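\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ch}{\operatorname{ch}}
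\newcommand{\ob}{\operatorname{Ob}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\DT}{\operatorname{DT}}

\title[DT invariants and twisted vector fields]{Donaldson-Thomas invariants of linear systems via twisted vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Sheshmani expressed the DT invariants of sheaves on the members of a suitable linear system in a threefold in terms of a power of the eta function. Their proof rests on the Carlsson-Okounkov formula, which comes from vertex operators. We give a short proof that does not assume this formula. A dimension count reduces the problem to a Chern number of the Hilbert scheme of points on a surface. We evaluate that number by counting the subschemes invariant under a twisted vector field.
\end{abstract}

\maketitle

\section{Introduction}

Generating series of DT invariants of 2-dimensional sheaves are expected, by S-duality, to have modular properties. Gholampour-Sheshmani \cite[Theorem 1]{GS} established such a property for sheaves on the members of a linear system $|L|$ in a threefold $X$, when $-K_X$ is positive enough compared with $L$. The case of planes in $\P^3$ was announced in \cite{GS2} and has recently been revisited by Anderson \cite{A}.

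The proof in \cite{GS}, the only one we know in this generality, has two steps. The first identifies an open part of the moduli space with a fiber product of relative Hilbert and Picard schemes, using Koll\'ar's result on double duals in families. After an \'etale basechange this turns the invariants into integrals over Hilbert schemes of points. The second quotes the values of these integrals from Carlsson-Okounkov \cite[Corollary 1]{CO}. There they are obtained as the trace of a vertex operator, by means of Nakajima operators, the Ellingsrud-G\"ottsche-Lehn recursion, equivariant localization, Jack polynomials and G\"ottsche's formula.

In this paper we replace the first step by a dimension count and the second by linear algebra. A vector field on a surface $S$ with values in a line bundle gives a section of the twisted tangent bundle of $S^{[n]}$. For a very general vector field the zeros of this section are simple, and each consists of one monomial ideal at every zero of the vector field. The eta function then appears as the generating series of partitions. None of the tools listed in the previous paragraph is needed.

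The restriction to a general member of $|L|$ and the calculations in Lemmas \ref{vanish}--\ref{ext} follow \cite{GS}; we prove them again in full. The count has classical models. Baum-Bott \cite{BB} compute Chern numbers from twisted vector fields, Ellingsrud-Str{\o}mme \cite{ES} use monomial ideals as torus fixed points, and our local coordinates are a finite order case of Poincar\'e's linearization. Vector fields on $S^{[n]}$ induced from $S$ are studied, for example, in \cite{St}. We have not seen the Carlsson-Okounkov formula derived in this way before.

\section{Statement of the result}

We work over $\CC$. Fix a nonsingular polarized threefold $(X,\O(1))$ and a globally generated line bundle $L$ on it.

\begin{assumption}\label{asum}
The groups $H^1(\O_X)$, $H^2(\O_X)$, $H^0(L\otimes K_X)$ and $H^1(L\otimes K_X)$ vanish, and $-K_X\cdot L^2>L^3$.
\end{assumption}

These conditions are among the hypotheses of \cite{GS}; we will not need the others. Put $v=\dim|L|$.

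\begin{lemma}\label{vanish}
The nonsingular connected members of $|L|$ form a dense open subset $U$. For $S\in U$ we have $H^{k}(\O_S)=0=H^{k}(L|_S)$ for $k>0$, and $h^0(L|_S)=v$.
\end{lemma}

\begin{proof}
As $-K_X\cdot L^2>L^3\ge 0$, the class $L^2$ is numerically nonzero. So the map given by $|L|$ has image of dimension at least $2$, and the first claim is Bertini's theorem. For $k=1,2$ the ideal sequence of $S$ places $H^k(\O_S)$ between the zero groups $H^k(\O_X)$ and $H^{k+1}(L^*)\cong H^{2-k}(L\otimes K_X)^*$.

A general curve $C$ in the linear system of $L|_S$ is nonsingular. Either it is connected, or this system maps $S$ to a curve and the components of $C$ are fibers of the Stein factorization, hence numerically equivalent. Since $K_S\cdot C=K_X\cdot L^2+L^3<0$, in both cases $K_S$ has negative degree on every component. Thus $H^1(L|_C)\cong H^0(K_S|_C)^*=0$. The remaining claims follow from
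$$0\to\O_S\to L|_S\to L|_C\to0,\qquad 0\to\O_X\to L\to L|_S\to 0. $$
\end{proof}

Let $\M=\M(X,\ch)$ be the projective moduli scheme of Gieseker semistable sheaves with determinant $L$ and Chern character $\ch=(0,L,\gamma,\xi)$. It has the support morphism \cite{KM}
$$\rho\colon\M\to|L|,\qquad F\mapsto\Div(F),$$
where the multiplicity of a prime divisor in $\Div(F)$ is the length of $F$ at its generic point. We write $\M_V=\rho^{-1}(V)$ for $V\subset|L|$ open.

Let $i\colon S\hookrightarrow X$ be a member of $U$. By Lemma \ref{vanish} each $\beta\in H^2(S,\Z)$ is the class of a unique line bundle $N_\beta$. Set
\begin{gather}
B_\gamma=\{\beta\in H^2(S,\Z): i_*\beta=\gamma+L^2/2\ \text{ in } H^4(X,\Q)\},\notag\\
n(\beta,\ch)=\beta^2/2-\gamma\cdot L/2-L^3/12-\xi.\label{n}
\end{gather}
Recall that the Hilbert scheme $S^{[n]}$ of $n$ points is a nonsingular projective variety of dimension $2n$ \cite{F}, with tangent space $\Hom(I_Z,\O_Z)$ at $Z$.

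\begin{lemma}\label{fiber}
Only finitely many $\beta\in B_\gamma$ satisfy $n(\beta,\ch)\in\Z_{\ge0}$. Taking the union over these, we have a bijective morphism
$$\phi\colon\coprod_\beta S^{[n(\beta,\ch)]}\to\rho^{-1}(S),\qquad (\beta,Z)\mapsto i_*(I_Z\otimes N_\beta).$$
All these sheaves are stable.
\end{lemma}

\begin{proof}
The degree $\beta\cdot\O(1)$ is constant on $B_\gamma$. By the Hodge index theorem only finitely many classes of a given degree have $\beta^2$ above a given bound.

Let $F$ be pure with $\Div(F)=S$. Multiplication $F\otimes L^*\to F$ by the equation of $S$ vanishes at the generic point of $S$, so by purity it vanishes. Hence $F=i_*G$ with $G$ torsion free of rank $1$, and $G\cong I_Z\otimes N_\beta$ for a unique pair $(\beta,Z)$. Conversely, any such $i_*G$ is stable, because its proper quotients have dimension at most $1$. If $Z$ has length $n$, Grothendieck-Riemann-Roch gives
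$$\ch_2(F)=i_*\beta-L^2/2,\qquad \ch_3(F)=\beta^2/2-n-\beta\cdot L/2+L^3/6.$$
These equal $\gamma$ and $\xi$ exactly when $\beta\in B_\gamma$ and $n=n(\beta,\ch)$. Finally, $\phi$ is a morphism because it is induced by the universal ideal sheaves.
\end{proof}

\begin{lemma}\label{ext}
Let $F=i_*(I\otimes N_\beta)$, where $I=I_Z$ has colength $n$. Then $\dim\Ext^1_X(F,F)=2n+v$ and $\Ext^3_X(F,F)=0$, and there are natural isomorphisms of $2n$-dimensional spaces
\begin{equation}\label{obs}
\Ext^2_X(F,F)\xrightarrow{\ \sim\ }\Ext^1_S(I,I\otimes L)\xleftarrow{\ \sim\ }\Hom_S(I,\O_Z\otimes L).
\end{equation}
\end{lemma}

\begin{proof}
For any line bundle $A$ on $S$, a map $I\to A$ extends across $Z$, so
\begin{equation}\label{hom}
\Hom(I,I\otimes A)=\Hom(I,A)=H^0(A).
\end{equation}
By Serre duality it follows that $\Ext^2_S(I,I\otimes A)\cong H^2(A)$. Now let $A$ be $\O_S$ or $L|_S$. By Lemma \ref{vanish} this $\Ext^2$ vanishes, and the Riemann-Roch formula $\chi(I,I\otimes A)=\chi(A)-2n$ gives $\dim\Ext^1_S(I,I\otimes A)=2n$. The connecting map $\Hom(I,\O_Z\otimes A)\to\Ext^1_S(I,I\otimes A)$ is injective by \eqref{hom}. Its source also has dimension $2n$, so it is bijective.

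For $G=I\otimes N_\beta$, the triangle $G\otimes L^*[1]\to \mathbf{L}i^*i_*G\to G$ and adjunction give the long exact sequence
$$\Ext^k_S(I,I)\to\Ext^k_X(F,F)\to\Ext^{k-1}_S(I,I\otimes L)\to\Ext^{k+1}_S(I,I).$$
The cases $k=1,2,3$ give the remaining claims.
\end{proof}

The invariants are defined by means of the following result.

\begin{thm}[Thomas {\cite[Theorem 3.30]{T}}]\label{thomas}
An open subscheme of $\M$ consisting of stable sheaves with $\Ext^3_X(F,F)=0$ has a perfect obstruction theory. Its tangent spaces are $\Ext^1_X(F,F)$, and its obstruction sheaf $\ob$ is the relative $\sExt^2$ of the (locally defined) universal sheaf with itself.
\end{thm}

By Lemmas \ref{fiber} and \ref{ext} this gives a virtual class on $\M_U$ of dimension $v$. Put
$$\DT(X,\ch)=\rho_*[\M_U]^{vir}\in A_v(U)\cong\Z.$$
The further hypotheses of \cite{GS} are $-K_X\cdot L\cdot\O(1)>0$ and a condition excluding strictly semistable sheaves. They are imposed in order to have a virtual class on all of $\M$, and the invariant is then defined as $\rho_*[\M]^{vir}\in A_v(|L|)$. This is the same integer. Indeed, $A_v(|L|)\to A_v(U)$ is an isomorphism, and virtual classes and proper pushforward commute with restriction to open sets.

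Let $j$ be the inclusion of the point $S$ in $U$. By \cite[Theorem 6.2]{Fu}, $\DT(X,\ch)$ is the degree of the 0-cycle $j^![\M_U]^{vir}$ on $\rho^{-1}(S)$. By Lemma \ref{fiber} the connected components of this fiber are labeled by the classes $\beta$.

\begin{defn}\label{gen}
Take $S\in U$ very general. For $\beta\in B_\gamma$ and $n\in\Z_{\ge0}$, choose $\xi$ so that $n(\beta,\ch)=n$, and let $\DT_{\beta,n}$ be the contribution of the component $\beta$ to $\DT(X,\ch)$. With $\delta(L)=e(S)-K_S\cdot L+L^3$, define
$$\DT^{\pm}_{L,\gamma}(X,q)=\sum_{\beta\in B_\gamma}q^{\pm\beta^2/2-\delta(L)/24}\sum_{n\ge0}\DT_{\beta,n}\,q^n.$$
\end{defn}

Writing $\eta(q)=q^{1/24}\prod_{k>0}(1-q^k)$, we can now state the theorem.

\begin{theorem}[Gholampour-Sheshmani]\label{eta}
Under Assumption \ref{asum}, for every $\gamma$ and for either sign,
$$\DT^\pm_{L,\gamma}(X,q)=\sum_{\beta\in B_\gamma}q^{\pm\beta^2/2}\,\eta(q)^{-\delta(L)},$$
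and the equality holds separately for each $\beta$.
\end{theorem}

\begin{remark}\label{conv}
The upper sign is \cite[Theorem 1]{GS}, after three corrections to the conventions printed in the arXiv version. The examples in Section \ref{examples} show that each is necessary.
\begin{enumerate}
\item The prefactor printed there as $q^{\delta(L)/24}$ should be $q^{-\delta(L)/24}$.
\item The formula $n=\beta^2/2+\gamma\cdot L/2+2L^3/3-\xi$ should be \eqref{n}.
\item The coefficient written $\DT(X,\ch)$ inside the sum over $\beta$ has to be read as the contribution of that $\beta$.
\end{enumerate}
With the upper sign, infinitely many $\beta$ may contribute to one power of $q$, and the sum over $\beta$ is then formal. With the lower sign this cannot happen, and by \eqref{n} the theorem reads
$$\sum_\xi\DT(X,\ch)\,q^{-\xi-\gamma\cdot L/2-L^3/12-\delta(L)/24}=\sum_{\beta\in B_\gamma}q^{-\beta^2/2}\,\eta(q)^{-\delta(L)}.$$
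This holds for every $S\in U$, since by Ehresmann's theorem the right side does not depend on $S$. If nonempty, $B_\gamma$ is a coset of $\ker i_*$, which is negative definite modulo torsion. So up to a rational power of $q$, the right side is a theta series times a power of $\eta$.
\end{remark}

\section{Proof of Theorem \ref{eta}}

Let $A$ be a line bundle on a nonsingular projective surface $S$. Denote by $\cZ\subset S\times S^{[n]}$ the universal subscheme, by $\I$ its ideal, and by $p$ the projection to $S^{[n]}$. The \emph{twisted tangent bundle} is
$$\T^{[n]}(A)=p_*(\N\otimes A),\qquad \N=\sHom(\I,\O_\cZ).$$
For $A=\O_S$ this is the tangent bundle of the nonsingular variety $S^{[n]}$. It is therefore locally free of rank $2n$, and its formation commutes with basechange. The same holds for every $A$, because $S^{[n]}$ is covered by the Hilbert schemes of open subsets of $S$ on which $A$ is trivial.

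\begin{prop}\label{reduce}
In the situation of Definition \ref{gen},
$$\DT_{\beta,n}=\int_{S^{[n]}}c_{2n}\big(\T^{[n]}(L|_S)\big).$$
\end{prop}

\begin{proof}
Fix $\ch$. By generic flatness $\rho$ is flat over a dense open subset $V\subset U$. At a point $F=i_*(I_Z\otimes N_\beta)$ of $\M_V$, with $Z$ of length $n$, Lemmas \ref{fiber} and \ref{ext} then give
$$\dim_F\M_V=v+2n=\dim\Ext^1_X(F,F).$$
So $\M_V$ is nonsingular. By generic smoothness we may shrink $V$ so that $\rho$ is smooth over it. As there are countably many $\ch$, a very general $S$ lies in $V$. The bijective morphism $\phi$ now has a nonsingular target, so it is an isomorphism by Zariski's main theorem.

Since $\Ext^3_X(F,F)=0$, the formation of $\ob$ commutes with basechange. Its fibers have the locally constant dimension $\dim_F\M_V-v$, so it is a vector bundle on $\M_V$. The virtual class of a nonsingular scheme is the Euler class of its obstruction bundle \cite[Proposition 5.6]{BF}. Restricting to the fiber over $S$, we get $\DT_{\beta,n}=\int_{S^{[n]}}c_{2n}(\phi^*\ob)$.

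Let $\F$ be the pushforward of $\I\otimes N_\beta$ to $X\times S^{[n]}$, and let $\pi$ be the projection to $S^{[n]}$. The triangle and the connecting map used in Lemma \ref{ext} are defined for this family as well. They give
$$\phi^*\ob=\sExt^2_\pi(\F,\F)\longrightarrow\sExt^1_p(\I,\I\otimes L)\longleftarrow\T^{[n]}(L|_S).$$
The middle sheaf also commutes with basechange, as $\Ext^2_S(I,I\otimes L)=0$. So these are maps of vector bundles which on each fiber are the isomorphisms \eqref{obs}.
\end{proof}

It remains to evaluate the integral. The answer is \cite[Corollary 1]{CO}, which we now prove directly.

\begin{prop}\label{count}
For any line bundle $A$ on a nonsingular projective surface $S$,
$$\sum_{n\ge0}q^n\int_{S^{[n]}}c_{2n}\big(\T^{[n]}(A)\big)=\prod_{k>0}(1-q^k)^{-d},\qquad d=\int_Sc_2(T_S\otimes A).$$
\end{prop}

\begin{proof}
We compare the coefficients of $q^n$ for a fixed $n\ge1$.

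\smallskip
\emph{Step 1: making $A$ positive.} Let $H$ be very ample, and replace $A$ by $A\otimes H^t$ for $t\in\Z$. Both coefficients are polynomials in $t$. On the right this is clear. On the left it follows from Grothendieck-Riemann-Roch: the support of $\N$ is finite over $S^{[n]}$, so
$$\ch\T^{[n]}(A\otimes H^t)=p_*\big(\ch(\N\otimes A)\,e^{tH}\operatorname{td}(S)\big).$$
It is therefore enough to treat $t\gg0$, when $T_S\otimes A\otimes H^{t-1}$ is globally generated. Since the sections of $H$ generate 1-jets, we may thus assume that the sections in $W=H^0(T_S\otimes A)$ realize every 1-jet at every point of $S$.

\smallskip
\emph{Step 2: choosing a vector field.} We regard $\theta\in W$ as a derivation $\O_S\to A$, and trivialize $A$ whenever we work near a point. If $\theta$ vanishes at a point $z$ with maximal ideal $\m$, it acts on $\m/\m^2$ with two eigenvalues $a,b$. We claim that $\theta$ can be chosen so that $a$ and $b$ are linearly independent over $\Q$ at every zero.

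For integers $(r,s)\ne(0,0)$, the expression
$$(ra+sb)(sa+rb)=rs\operatorname{tr}^2+(r-s)^2\det$$
is a nonzero homogeneous polynomial on $\operatorname{End}(\m/\m^2)$. By Step 1, for each $z$ the vanishing of $\theta(z)$ and of this polynomial has codimension $3$ in $W$. As $\dim S=2$, the sections for which this happens at some $z$ lie in a proper closed subset of $W$. Countably many such subsets do not cover $W$, which proves the claim.

Fix such a $\theta$. Its zeros are simple, since $ab\neq0$, so there are exactly $d$ of them. Extend $\theta$ to $S\times S^{[n]}$, acting along $S$. By the Leibniz rule the composition
$$\I\xrightarrow{\ \theta\ }A\longrightarrow\O_\cZ\otimes A$$
is $\O$-linear, so it is a section $\theta^{[n]}$ of $\T^{[n]}(A)$. Its zero scheme parametrizes the families of ideals $I$ that are \emph{invariant}, meaning $\theta(I)\subset I\otimes A$.

\smallskip
\emph{Step 3: finding the zeros of $\theta^{[n]}$.} Invariance is a local condition, so let $I\subset\O_{S,z}$ have colength at most $n$. Then $\m^n\subset I$.

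Suppose $\theta(z)\ne0$, and choose $x\in\m$ with $\theta(x)$ a unit. If $I$ is invariant and contains $x^k$ with $k\geq 1$, it contains $kx^{k-1}\theta(x)$ and hence $x^{k-1}$. So only the unit ideal is invariant.

Suppose $\theta(z)=0$. Then $\theta$ acts on $\m^k/\m^{k+1}=\operatorname{Sym}^k(\m/\m^2)$ with the eigenvalues $ra+sb$, where $r,s\ge0$ and $r+s=k$. By Step 2,
\begin{equation}\label{simple}
\text{the eigenvalues of $\theta$ on $R=\O_{S,z}/\m^{2n}$ are pairwise distinct.}
\end{equation}
In particular an eigenbasis of $\m/\m^2$ lifts to eigenvectors $x,y\in\m R$, and the monomials $x^ry^s$ with $r+s<2n$ form an eigenbasis of $R$. By \eqref{simple} a subspace of $R$ is invariant if and only if it is spanned by monomials. So the invariant ideals of colength $l\le n$ are the monomial ideals, and they correspond to the partitions of $l$.

Thus the zeros of $\theta^{[n]}$ correspond to the $d$-tuples of partitions of total size $n$.

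\smallskip
\emph{Step 4: the zeros are simple.} This too can be checked at each zero $z$ of $\theta$ separately. A tangent vector $\psi\in\Hom(I/I^2,\O_{S,z}/I)$ at an invariant ideal $I$ corresponds to the ideal
$$\{f+\epsilon g: f\in I,\ g\equiv\psi(f)\bmod I\}\subset\O_{S,z}[\epsilon]/(\epsilon^2).$$
This ideal is invariant exactly when $\psi\theta=\theta\psi$. But $I^2$ is invariant and contains $\m^{2n}$, so by \eqref{simple} the spaces $I/I^2$ and $\O_{S,z}/I$ have no eigenvalue in common. Hence $\psi=0$.

The zero scheme of $\theta^{[n]}$ is therefore finite and reduced, and its number of points is the degree of $c_{2n}(\T^{[n]}(A))$. By Step 3 this number is the coefficient of $q^n$ in $\prod_{k>0}(1-q^k)^{-d}$.
\end{proof}

For $A=L|_S$ we have $d=e(S)-K_S\cdot L+L^3=\delta(L)$. Propositions \ref{reduce} and \ref{count} give
$$q^{-\delta(L)/24}\sum_{n\ge0}\DT_{\beta,n}\,q^n=\eta(q)^{-\delta(L)}$$
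for each $\beta\in B_\gamma$. Multiplying by $q^{\pm\beta^2/2}$ and summing over $\beta$ proves Theorem \ref{eta}. \qed

\section{Examples}\label{examples}

Both geometries below are taken from \cite[Example 1]{GS}.

\begin{example}[Planes in $\P^3$]
Let $X=\P^3$, $L=\O(1)$ and $\gamma=-L^2/2$. Then $S=\P^2$, $B_\gamma=\{0\}$, $\xi=1/6-n$ and $\delta(L)=7$, so
$$\DT^\pm_{L,\gamma}(X,q)=\eta(q)^{-7}=q^{-7/24}(1+7q+35q^2+140q^3+\cdots).$$
The sections of $T_{\P^2}(1)$ already generate 1-jets. So the coefficients count the subschemes of $\P^2$ invariant under a very general section of this bundle, which has seven zeros.

The first term comes from $\O_S$. For this sheaf the formula quoted in Remark \ref{conv}(2) would give $n=1/4$, and the prefactor quoted in Remark \ref{conv}(1) would give $q^{7/24}$.
\end{example}

\begin{example}[The quadric threefold]
Let $X\subset\P^4$ be a nonsingular quadric, with $L=\O(1)$ and $\gamma=-L^2/2$. Then $S\cong\P^1\times\P^1$ and $\delta(L)=10$. If $e_1,e_2$ are the two rulings, $B_\gamma$ consists of the classes $k(e_1-e_2)$, of square $-2k^2$. Hence
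$$\DT^-_{L,\gamma}(X,q)=\sum_{k\in\Z}q^{k^2}\,\eta(q)^{-10}=q^{-5/12}(1+12q+85q^2+\cdots).$$
The invariant $\DT(X,\ch)=12$ is the sum of $\DT_{0,1}=10$ and the two contributions $\DT_{\pm(e_1-e_2),0}=1$. It is $10$, not $12$, that occurs in $\eta(q)^{-10}$, which explains Remark \ref{conv}(3).
\end{example}

\end{document}
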